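\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{known}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Visit}{\operatorname{Visit}}

\begin{document}

\title{Enumerating orders by lifting along a chain of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirschmer and Kl\"uners showed that the orders of a number field can be arranged in a tree that enumerates, without repetition, the orders of bounded index and the orders above a given order. We give a short proof based on one lifting lemma, which uses only the Chinese remainder theorem and the Frobenius map. Ramified and unramified primes are treated together. The proof also gives a stronger result: given the maximal order and the relevant prime ideals, the enumeration runs with deterministic polynomial delay.
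\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$ with ring of integers $R$. Rings are commutative, subrings contain $1$, and homomorphisms preserve $1$. An \emph{order} is a subring $A\subseteq R$ of finite index $[R:A]$. Its \emph{$p$-radical} $J_p(A)$ is the intersection of its prime ideals above the prime $p$. The \emph{multiplier ring} of a full lattice $I\subset K$ is the order $M(I)=\{x\in K: xI\subseteq I\}$.

\subsection*{Previous results}
Hofmann and Sircana \cite{HS} compute the orders above a given order by iterating minimal extensions. Their method also applies in noncommutative algebras, but it may find the same order many times. For number fields, the best result I know is the main result of \cite{KK}, announced in its abstract and introduction and carried out in its Algorithm~4.3 and Sections~4--6.

\begin{known}[Kirschmer--Kl\"uners]
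The orders of $p$-power index form a tree with root $R$, in which the children of each vertex can be computed. Traversing the tree lists, each exactly once, those of index dividing $p^e$, or those containing a given order. Combining the primes gives all orders of bounded index and all orders above a given order.
\end{known}

In their tree the parent of $A$ is $M(J_p(A)^{n-1})$, and most of the work lies in inverting this map. They use the classification of minimal ring extensions \cite{FO}, a description of the orders with a given radical, the Dade--Taussky--Zassenhaus theorem on invertible powers of lattices \cite{DTZ}, and a series of descent lemmas. Ramified primes need a second construction. It uses Fr\"ohlich's invertibility criterion \cite{Fr}, an enumeration of invertible ideals, orbits of a unit group, and an exhaustive search when $p$ is small. No bound on the running time is stated.

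\subsection*{The result}
We choose a parent map that is easy to invert. Let $P$ be a nonempty set of rational primes. A \emph{$P$-order} is an order whose index has all its prime factors in $P$. The case $P=\{p\}$ is the one above, and the set of all primes gives all orders.

Fix a sequence $\fp_1,\fp_2,\dots$ of prime ideals of $R$ above $P$ in which every such ideal occurs infinitely often, and put
\[
\fa_0=R,\qquad \fa_i=\fp_1\cdots\fp_i .
\]
A $P$-order $A$ contains $[R:A]R$, and hence some $\fa_i$. Let $\ell(A)$ be the least such $i$. For $A\ne R$ define the \emph{parent} of $A$ to be
\[
\pi(A)=A+\fa_{\ell(A)-1}.
\]

Given a subring $\Lambda\subseteq R$ and positive integers $m$ and $X$, call an order \emph{admissible} if it contains $\Lambda$ and its index divides $m$ and is at most $X$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] The map $\pi$ makes the $P$-orders into a tree with root $R$. The children of each vertex are parametrized explicitly and bijectively by Lemma~\ref{lift} below. If $P$ is finite, each vertex has finitely many children.
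\item[(b)] Choose $P$ and the sequence so that $mR=\fp_1\cdots\fp_t$. Then a depth-first traversal lists every admissible order exactly once and visits no other order.
\item[(c)] Take as input a multiplication table of $R$, additive generators of $\Lambda$, the integers $m,X$ in binary, and the ideals $\fp_1,\dots,\fp_t$. The traversal is deterministic, uses polynomial space, and has polynomial delay. That is, the time before the first output, between consecutive outputs, and after the last output is polynomial in the input length.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain the theorem of Kirschmer and Kl\"uners:
\begin{itemize}
\item $\Lambda=\Z$ and $m=X=p^e$ give the orders of index dividing $p^e$;
\item $\Lambda=\Z$ and $m=\operatorname{lcm}(1,\dots,X)$ give the orders of index at most $X$;
\item an order $\Lambda$ and $m=X=[R:\Lambda]$ give the orders above $\Lambda$.
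\end{itemize}
They are proved in Sections~\ref{seclift} and~\ref{sectree}, without any of the results cited above. Part (c) is an addition, proved in Section~\ref{sectime}. The multiplier-ring tree and the description of radicals in \cite[Theorem~3.1]{KK} are not needed for Theorem~\ref{main}, but we recover both in Section~\ref{secrad}.

\subsection*{What is new, and what is borrowed}
The contribution is the resulting short proof, uniform in the prime, and the bound (c), which I have not seen elsewhere.

The ingredients have precedents. The map $\pi$ imitates the tree of numerical semigroups, where one adjoins the largest gap. Lifting through a series of quotients is a standard way to list subgroups \cite{CCH}, and enumeration by inverting a parent map is reverse search \cite{AF}. Lemma~\ref{frob} is classical and also appears as \cite[Proposition~2.11]{KK}. Lemma~\ref{lift}(i) is Goursat's argument. Lemma~\ref{lift}(ii) extends, for finite rings, a result of Franco Munoz \cite[Theorem~6]{FM} on surjections of local rings whose kernel is a minimal ideal. We need nonlocal rings, kernels of any dimension, and a prescribed subring $\Lambda$. A descent along powers of $p$ and a listing of supplementary subspaces occur as steps in \cite[Lemma~4.13 and Algorithm~4.14]{KK}. Whatever we use from these sources is proved below.

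\section{The lifting lemma}\label{seclift}

\begin{lemma}\label{frob}
Let $C$ be a finite $\F_p$-algebra with nilradical $N$, and let $q$ be a power of $p$ with $x^q=0$ for all $x\in N$. Then $T=\{x^q:x\in C\}$ is a reduced subring containing every reduced subring of $C$. It is the unique subring with $C=T\oplus N$ as additive groups.
\end{lemma}

\begin{proof}
The map $x\mapsto x^q$ is a ring endomorphism with kernel $N$. So $T\cong C/N$ is reduced, $T\cap N=0$, and $C=T\oplus N$ by counting. The map sends a reduced subring $S$ injectively into itself, hence onto itself, so $S\subseteq T$. A subring complementary to $N$ is reduced and has $|T|$ elements, so it equals $T$.
\end{proof}

Let $\fa$ be a nonzero ideal of $R$ and $\fp$ a maximal ideal. Let $k=R/\fp$ have characteristic $p$, and write $\bar b$ for the image of $b\in R$ in $k$. Let $\Lambda$ be a subring of $R$ and $B$ an order containing $\Lambda+\fa$. A \emph{lift} of $B$ is an order $A$ with
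\[
\Lambda+\fa\fp\subseteq A\qquad\text{and}\qquad A+\fa=B .
\]
Note that $B$ is always a lift of itself.

\begin{lemma}\label{lift}\leavevmode
\begin{enumerate}
\item[(i)] Suppose $\fa\not\subseteq\fp$. The lifts of $B$ are the pairwise distinct rings
\[
\{b\in B:\bar b\in F\}\qquad\text{and}\qquad\{b\in B:\bar b=\varphi(b+\fa)\},
\]
where $F$ runs over the subfields of $k$ containing the image of $\Lambda$, and $\varphi$ over the $\Lambda$-algebra homomorphisms $B/\fa\to k$. Their indices in $B$ are $|k|/|F|$ and $|k|$, respectively.
\item[(ii)] Suppose $\fa\subseteq\fp$. Put
\[
\fm=B\cap\fp,\qquad \ff=\fm^2+\fa\fp+(\Lambda\cap\fp)B .
\]
Then $A\mapsto A\cap\fp$ is a bijection from the lifts of $B$ to the ideals $U$ of $B$ with
\begin{equation}\label{U}
\ff\subseteq U\qquad\text{and}\qquad U+\fa=\fm .
\end{equation}
If $b_1,\dots,b_n$ is a $\Z$-basis of $B$, the lift belonging to $U$ is $U+\sum_j\Z b_j^p$. Its index in $B$ is $[\fm:U]$.
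\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Chinese remainder theorem, $R/\fa\fp=R/\fa\times k$. The image of $\fa$ is $0\times k$, so $B/\fa\fp=B/\fa\times k$. The lifts therefore correspond to the $\Lambda$-subalgebras $S$ of $B/\fa\times k$ that project onto $B/\fa$.

The projection $F$ of such an $S$ to $k$ is a finite domain, hence a field. The set $\{y:(0,y)\in S\}$ is an ideal of $F$. If it is $F$, then $S=B/\fa\times F$. If it is zero, then $S$ is the graph of a $\Lambda$-algebra homomorphism $B/\fa\to k$. Conversely, these products and graphs are distinct $\Lambda$-subalgebras that project onto $B/\fa$, and they have the stated indices.

(ii) Let $A$ be a lift and $U=A\cap\fp$. Then $U$ contains $\fa\fp$ and $\Lambda\cap\fp$. From $B=A+\fa$ and $\fa\subseteq\fp$ we get $\fm=U+\fa$, and
\[
BU\subseteq AU+\fa\fp\subseteq U,\qquad \fm^2\subseteq U^2+\fa\fp\subseteq U .
\]
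So $U$ is an ideal of $B$ satisfying \eqref{U}.

Conversely, let $U$ be such an ideal. Since $p\in\Lambda\cap\fp\subseteq U$, the ring $C=B/U$ is a finite $\F_p$-algebra. Its nilradical is $N=\fm/U$, because $N^2=0$ and $C/N$ is a subfield of $k$. By \eqref{U}, $N$ is also the image of $\fa$. For a ring $A$ between $U$ and $B$, the two conditions $A\cap\fp=U$ and $A+\fa=B$ therefore say exactly that
\[
C=(A/U)\oplus N .
\]
By Lemma~\ref{frob} with $q=p$, precisely one $A$ satisfies them, namely $A=U+\sum_j\Z b_j^p$. Its index in $B$ is $|N|$, and it contains $\fa\fp$. Finally, $\Lambda\cap U=\Lambda\cap\fp$, so the image of $\Lambda$ in $C$ is reduced and lies in $A/U$ by Lemma~\ref{frob}. Thus $A$ is a lift.
\end{proof}

\subsection*{Writing down the lifts}
In case (i), write $\fa$ as a product of maximal ideals $\fp_j$ of $R$. The kernel of $B\to B/\fa\xrightarrow{\varphi}k$ is a prime ideal containing $\prod_j(B\cap\fp_j)$, so it is one of the maximal ideals $B\cap\fp_j$. Hence the maps $\varphi$ are the embeddings of the finite fields $B/(B\cap\fp_j)$ into $k$ that are compatible with $\Lambda$. Here each distinct ideal $B\cap\fp_j$ is taken once.

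In case (ii), $V=\fm/\ff$ is a vector space over the field $B/\fm$, of size $Q$, say. Let $W$ be the image of $\fa$ in $V$. The ideals \eqref{U} correspond to the subspaces $U'$ with $U'+W=V$. Put $v=\dim V$ and $w=\dim W$, and choose a basis of $V$ that begins with a basis of $W$. A subspace of codimension $c$ is the kernel of a unique $c\times v$ matrix $E$ of rank $c$ in reduced row echelon form. We have $\ker E+W=V$ if and only if $E$ has rank $c$ on $W$. Hence:
\begin{quote}
\emph{The lifts of index $Q^c$ in $B$ correspond bijectively to the reduced row echelon $c\times v$ matrices with $c$ pivots, all in the first $w$ columns.}
\end{quote}
One lists these matrices by choosing the pivot columns and filling in the free entries arbitrarily. In terms of the Gaussian binomial coefficient, their number is
\begin{equation}\label{count}
\binom{w}{c}_{Q}\,Q^{c(v-w)}\qquad(0\le c\le w).
\end{equation}

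\section{The tree and its traversal}\label{sectree}

An \emph{$i$-lift} means a lift for $(\fa,\fp)=(\fa_{i-1},\fp_i)$, so that $\fa\fp=\fa_i$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $\Lambda=\Z$. For $A\ne R$, the parent $\pi(A)$ is a $P$-order strictly containing $A$. So iterating $\pi$ leads to $R$, and we have a rooted tree.

The children of $B$ are exactly its $i$-lifts other than $B$, for $i>\ell(B)$. Indeed, a child $A$ is by definition such a lift, with $i=\ell(A)$. Conversely, an $i$-lift $A\ne B$ contains $\fa_i$ but not $\fa_{i-1}$, so $\ell(A)=i$ and $\pi(A)=B$. In particular, different values of $i$ give different children.

Suppose $P$ is finite. For all large $i$ we have $\fa_{i-1}\subseteq p[R:B]R\subseteq pB$ for every $p\in P$. For such $i$ we are in case (ii) with $\fa\subseteq\ff$. Then \eqref{U} forces $U=\fm$, and $B$ is the only $i$-lift.
\end{proof}

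\begin{proof}[Proof of Theorem~\ref{main}(b)]
Call $\Visit(R,0)$, where the procedure is as follows.
\begin{quote}
$\Visit(B,i)$: if $i=t$, output $B$. Otherwise call $\Visit(A,i+1)$ for every admissible $(i+1)$-lift $A$ of $B$, including $A=B$.
\end{quote}
Every lift contains $\Lambda$, and Lemma~\ref{lift} gives its index in advance. So we select the admissible lifts by restricting the index before constructing them. Each call either stays at a vertex or passes to a child.

We claim that, for $0\le i\le t$, the call $\Visit(A,i)$ occurs exactly once for each admissible $A\supseteq\fa_i$, and for no other $A$. This is clear for $i=0$. For $i\ge1$, an admissible $A\supseteq\fa_i$ is an $i$-lift of exactly one order, namely $A+\fa_{i-1}$. That order is admissible because it contains $A$. The claim follows by induction. Every admissible order contains $mR=\fa_t$, so the case $i=t$ proves (b).
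\end{proof}

This completes the proof of the theorem of Kirschmer and Kl\"uners.

\section{Polynomial delay}\label{sectime}

Besides Gaussian elimination, we use two standard algorithms, both deterministic and polynomial-time. The first computes the Hermite normal form of an integer matrix \cite{KB}, and hence sums, products and intersections of lattices and kernels of additive maps. The second finds an isomorphism between two finite fields of equal size, given by multiplication tables over their prime field \cite{Le}.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The depth of the recursion is $t\le n\log_2m$. The lattices $\fa_i,B,\fm,\ff,U,A$ all lie between $mR$ and $R$. We store them in Hermite normal form, with entries at most $m$, and we compute $p$-th powers modulo $mR$ by repeated squaring.

We check that a call can produce its next admissible lift, or find that none is left, in polynomial time.

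In case (i), the subfields of $k$ are the kernels of the $\F_p$-linear maps $x\mapsto x^{p^d}-x$ for $d\mid[k:\F_p]$. For each of the at most $t$ fields $B/(B\cap\fp_j)$, find an isomorphism to the subfield of $k$ of the same size, if there is one. Composing with powers of Frobenius gives all its embeddings in $k$, of which there are at most $n$. Compatibility with $\Lambda$ is checked on generators. Each lift is the kernel of an explicit additive map from $B$ to $k/F$ or to $k$. So the whole list takes polynomial time.

In case (ii), compute $V$, $W$ and the adapted basis. Run through those $c\le w$ for which $[R:B]Q^c$ divides $m$ and is at most $X$. For each, run lexicographically through the pivot sets and the free entries, storing only the current matrix. Every matrix gives a new admissible lift, computed by the formula in Lemma~\ref{lift}(ii).

Every call leads to an output, since $B$ is an admissible lift of itself. So there are at most $t$ returns and $t$ new recursive calls between consecutive outputs, and likewise before the first and after the last. Only the at most $t+1$ active calls are stored.
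\end{proof}

This is a worst-case bound. I make no claim about practical speed compared with the implementations in \cite{HS,KK}.

\section{Radicals and the multiplier-ring tree}\label{secrad}

We now recover the two structural statements of \cite{KK}. Part (a) below is their Theorem~3.1, and its proof is a condensed form of theirs. Part (b) gives the two trees of their introduction, for $r=1$ and $r=n-1$. Its proof is a form of the Pohst--Zassenhaus argument behind the Round~2 algorithm.

Put $J=J_p(R)$. By lying over, $J_p(A)=A\cap J$ for every order $A$.

\begin{theorem}\label{rad}\leavevmode
\begin{enumerate}
\item[(a)] A full lattice $I$ is the $p$-radical of an order if and only if $p\Z+I^2\subseteq I\subseteq J$. In that case $M(I)/I$ has a largest semisimple subring $\mathcal O_I/I$, which is isomorphic to $M(I)/J_p(M(I))$. The orders with $p$-radical $I$ are exactly those between $\Z+I$ and $\mathcal O_I$.
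\item[(b)] For every $r\ge1$, the map $A\mapsto M(J_p(A)^r)$ makes the orders of $p$-power index into a tree with root $R$. The children of $B$ lie between $\Z+p^rB$ and $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The inclusions are clearly necessary. If they hold, then $I$ is an ideal of $M=M(I)$ with $pM\subseteq I\subseteq J_p(M)$. So $C=M/I$ is a finite $\F_p$-algebra with nilradical $N=(M\cap J)/I$. A finite ring is semisimple if and only if it is reduced, so Lemma~\ref{frob} gives $\mathcal O_I/I=T\cong C/N$. Any order with $p$-radical $I$ lies between $\Z+I$ and $M$. For an order $A$ in this range,
\[
A\cap J=I\iff (A/I)\cap N=0\iff A/I\subseteq T .
\]
In particular, $\Z+I$ and $\mathcal O_I$ have $p$-radical $I$.

(b) Let $A\ne R$ have $p$-power index, and put $I=A\cap J$. Then $A$ contains all large powers of $J$, but not $J^0=R$. Let $j$ be largest with $J^j\not\subseteq A$. Then $J^jI\subseteq J^{j+1}\subseteq A\cap J=I$, so
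\[
A\subsetneq A+J^j\subseteq M(I)\subseteq M(I^r).
\]
Iteration therefore leads to $R$. If $B=M(I^r)$, then $p^rB\subseteq I^rB=I^r\subseteq A$.
\end{proof}

The children of $B$ in this tree can be selected from the orders above $\Z+p^rB$, which Theorem~\ref{main} lists. This selection may discard orders. No selection is needed to build the parts of the tree that \cite{KK} enumerates. For $m=p^e$, the admissible orders are closed under taking parents, so they form a subtree. List them by Theorem~\ref{main} and compute $M(J_p(A)^r)$ for each by linear algebra. For $r\le n$ this gives the subtree, with all its edges, in polynomial time per vertex.

\section{An example}

The lifting lemma lets us check by hand some counts obtained by computer in \cite[Example~6.3]{KK}. Let $n=5$ and suppose $5$ is inert. Take $\Lambda=\Z$ and $\fa_i=5^iR$. We count the orders containing $5^iR$.

For $i=1$, the two subfields of $\F_{5^5}$ give the $2$ orders $R$ and $\Z+5R$. At all later steps $R$ is its own only lift.

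For $i=2$ and $B=\Z+5R$ we have $v=w=4$. So $B$ has
\[
1+156+806+156+1=1120
\]
lifts, and there are $1121$ orders in all. The lifts are the rings $\Z+5H$, where $H$ is a lattice between $\Z+5R$ and $R$.

For $i=3$ and $B=\Z+5H$, put $h=\dim H/5R$. Here $\fm=5H$ and $\ff=5\Z+25H^2$, so $w=\dim R/H^2$ and $v-w=h-1$.
\begin{itemize}
\item If $h=1$, then $w=4$, and there are $1120$ lifts.
\item If $h=2$, then $w=2$, and \eqref{count} gives $1+6\cdot5+25=56$ lifts.
\item If $h\ge3$, then $w=0$, and there is one lift. Indeed, a nonzero linear form $\lambda$ on $\F_{5^5}$ vanishing on $H^2/5R$ would make $H/5R$ totally isotropic for the nondegenerate form $\lambda(xy)$, forcing $h\le2$.
\end{itemize}
The total is $1+1120+156\cdot56+(806+156+1)=10820$. The numbers $2$, $1121$ and $10820$ agree with the table in \cite{KK}.

\end{document}
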